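# A loop-corrected bound on the freezing temperature of the Edwards–Anderson spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an upper bound on the freezing temperature of the Ising spin glass that includes the effect of frustrated loops. On the hypercubic lattice in high dimension, with Gaussian couplings of variance $J^2$, correlations decay exponentially in mean square and the spin glass susceptibility is finite, in any magnetic field, above a temperature given by $T^2/J^2=2d-3-8/(3d)+o(1/d)$. These are the first three terms of the formal expansion of Singh and Fisher. The result follows from an inequality valid on all vertex-transitive graphs of large degree, in which polygons enter with exactly the coefficients predicted by the star-graph expansion.

**Key words:** spin glasses, decay of correlations, $1/d$ expansion.

## I. Introduction

Locating the freezing temperature $T_f$ of the Edwards–Anderson (EA) model [1] requires an account of the loops of the lattice. Kierlik, Rosinberg and Tarjus [2] approached the problem through a self-consistent Ornstein–Zernike approximation (SCOZA). They truncated the direct correlation functions at nearest-neighbor distance and found numerically where the inverse spin glass susceptibility $\chi_{SG}^{-1}$ vanishes. Their estimates improve on mean-field theory, but the error of the closure is uncontrolled, and for $d\ge5$ they stay close to the loop-free Bethe values.

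The loop correction is known formally from the work of Singh and Fisher [3]. With $w=\mathbb E\tanh^2\beta J_{xy}$ and $b=2d-1$, it reads

$$1/w_f=b-7/b+O(b^{-2}).\tag{1}$$

The first term is the threshold of the Bethe lattice [4], and the second is due to plaquettes.

Rigorous results are less precise. Mean-square estimates at high temperature go back to Fröhlich and Zegarliński [5]. The strongest susceptibility bound that we have found in the literature is that of Pei [6], which holds in zero field for $\beta J\sqrt{2d}$ up to about $0.741$. Mean-field theory is known to give the limit $d\to\infty$ of the free energy (see [7] and references therein) and of the local overlaps in a Gaussian field [8]. These limit theorems do not resolve corrections in $1/d$, and they do not give decay at long distances.

Our purpose is to prove exponential decay down to the temperature (1), including its loop term. We pin spins one after another along a path, as in Weitz's self-avoiding-walk tree [9] and in the conditioning method of Ref. [10], and use the Efron–Stein inequality [11] at each step. This alone gives a bound of Bethe type, which is only our starting point. The new ingredient is a lower bound on the attenuation caused by loops. A pinned spin magnetizes later sites of the path through the loops that it closes, and a magnetized spin transmits less. We show that the rest of the system, however strongly correlated, cannot cancel this effect.

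The result is one-sided. We do not prove that a transition occurs at (1), or at any positive temperature.

Section II defines the model, states the main inequality and derives the pinning recursion. Section III estimates the attenuation, and Section IV iterates the recursion. Section V gives the consequences for $T_f$. The Appendix recovers the corresponding terms of the formal series.

## II. The model and the pinning recursion

Consider a finite, connected, vertex-transitive simple graph with $N$ sites, coordination number $c$ and graph distance $|x-y|$. Put $b=c-1$. The spins $\sigma_x=\pm1$ have Boltzmann weight

$$\exp\Big(\sum_{\langle xy\rangle}j_{xy}\sigma_x\sigma_y+\sum_xh_x\sigma_x\Big),\qquad j_{xy}=\beta J_{xy},\tag{2}$$

with $\beta=1/T$. The $J_{xy}$ are independent and have a fixed symmetric law with variance $J^2>0$ and finite fourth moment. Thermal averages are written $\langle\cdot\rangle$ and disorder averages $\mathbb E$. We set $t=\beta^2J^2$ and $w=\mathbb E\tanh^2j_{xy}$.

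The fields $h_x\in[-\infty,\infty]$ are arbitrary and nonrandom. Random fields independent of the couplings are covered by conditioning. A site with an infinite field is called *pinned*.

For an unpinned site $x$, define

$$K^h_{xy}=\tfrac12\big(\langle\sigma_y\mid\sigma_x=1\rangle-\langle\sigma_y\mid\sigma_x=-1\rangle\big),\tag{3}$$

and put $K^h_{xy}=0$ if $x$ is pinned. The connected correlation is $\langle\sigma_x;\sigma_y\rangle=(1-\langle\sigma_x\rangle^2)K^h_{xy}$. For $0\le\kappa\le1/c$, let

$$S(h,x)=\sum_ye^{\kappa|x-y|}\,\mathbb E\,(K^h_{xy})^2,\qquad M=\sup_{h,x}S(h,x).\tag{4}$$

Then $M$ is finite, since $|K^h_{xy}|\le1$. It bounds $\chi_{SG}=N^{-1}\sum_{x,y}\mathbb E\langle\sigma_x;\sigma_y\rangle^2$ in every field.

A *polygon* is a simple cycle. Let $p_n$ be the probability that the first $n$ steps of a non-backtracking random walk form a polygon. Fix $\ell\ge3$ and define

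$$\varepsilon=\sum_{n=3}^{\ell}(2n-1)p_n,\qquad \alpha=\frac1{3\ell},\qquad \eta=c^{-\alpha}.\tag{5}$$

Throughout, $C$ denotes constants that depend only on $\ell$ and on the law of the couplings. Since $p_n\le1/b$, we have $\varepsilon\le C/c$.

**Theorem.** *There are constants $C$ and $c_0$, depending only on $\ell$ and on the law of the couplings, such that for $c\ge c_0$*

$$M\le\frac{1+C\eta}{1+(1-C\eta)\,\varepsilon-e^{\kappa}bw}\tag{6}$$

*whenever the denominator is positive.*

The proof occupies the rest of this section and the next two.

Take an unpinned site $x$ and a site $y\ne x$. Let $h'$ be obtained from $h$ by pinning $\sigma_x=+1$. In the system $h'$, the couplings $j=(j_{xu})_{u\sim x}$ act as fields on the neighbors of $x$. Write $\Phi(j)$ for $\langle\sigma_y\rangle$ in that system. Then

$$K^h_{xy}=\tfrac12[\Phi(j)-\Phi(-j)].$$

Condition on everything except the signs of the $j_{xu}$. The mean square of the odd part of $\Phi$ is at most its variance. The Efron–Stein inequality therefore gives

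$$\mathbb E(K^h_{xy})^2\le\sum_{u\sim x}\mathbb E(D_u\Phi)^2,\tag{7}$$

where $D_u\Phi$ is half the difference between the values of $\Phi$ at $j_{xu}=\pm|j_{xu}|$. Pinned neighbors contribute zero.

For an unpinned neighbor $u$, conditioning on $\sigma_u$ shows that $\Phi=\Phi_0+K^{h'}_{uy}\langle\sigma_u\rangle$, where neither $\Phi_0$ nor $K^{h'}_{uy}$ depends on $j_{xu}$. Let $m$ be the magnetization of $u$ in the system $h'$ with $j_{xu}$ set to zero, and let $\tau=\tanh|j_{xu}|$. The two values of $\langle\sigma_u\rangle$ are $(m\pm\tau)/(1\pm m\tau)$, so

$$D_u\Phi=\tau\,\frac{1-m^2}{1-\tau^2m^2}\,K^{h'}_{uy}.\tag{8}$$

The fraction lies between $0$ and $1-(1-\tau^2)m^2$. Its square is thus at most $1-(1-\tau^2)m^2(2-m^2)$. We introduce

$$V_{uy}=K^{h'}_{uy}\,m\sqrt{2-m^2},\qquad w'=\mathbb E\,\tau^2(1-\tau^2).$$

Both $m$ and $K^{h'}_{uy}$ are independent of $\tau$. Summing (7) over $y$, and adding $1$ for the term $y=x$, we obtain

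$$S(h,x)\le1+e^\kappa\sum_{u\sim x}\Big[w\,S(h',u)-w'\sum_ye^{\kappa|u-y|}\,\mathbb EV_{uy}^2\Big].\tag{9}$$

Each bracket is nonnegative, and it is zero when $u$ is pinned.

## III. Attenuation by short loops

The difficulty in using the last term of (9) is that $m$ is correlated with $K^{h'}_{uy}$. One cannot replace $m^2$ by its mean, since the weight $(K^{h'}_{uy})^2$ might concentrate on atypical samples.

Assume in this section that $t\le2/c$. Keep $h'$, $x$ and the unpinned neighbor $u$ fixed. Write $K=(K^{h'}_{uy})_y$ and $V=(V_{uy})_y$, and use the norm

$$\|F\|^2=\sum_ye^{\kappa|u-y|}\,\mathbb EF_y^2.$$

Let $B$ be a set of at most $\ell$ pinned sites. Let $\Gamma$ be any collection of self-avoiding paths from $u$ to $B$ that have at most $\ell-1$ bonds and avoid the bond $xu$. We identify a path with its set of bonds. We shall prove

$$\|V\|^2\ge g\,\big(2\|K\|^2-C\eta M\big),\qquad g=\sum_{\gamma\in\Gamma}t^{|\gamma|}.\tag{10}$$

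### A. Two preliminary bounds

For any set of bonds $I$,

$$\sum_{\gamma\in\Gamma,\ \gamma\supsetneq I}t^{|\gamma|-|I|}\le C/c.\tag{11}$$

To see this, fix the length and endpoint of $\gamma$, and the positions and orientations of the bonds of $I$ along it. There are at most $C$ such choices. The other bonds form at least one gap between known sites, and a gap of $k$ bonds can be filled in at most $c^{k-1}$ ways. This proves (11).

Next, let $A\ni u$ be a set of at most $2\ell$ sites within distance $\ell$ of $u$. Let $\Omega_{A,y}$ be the difference between the largest and smallest values of $\langle\sigma_y\mid\sigma_A\rangle$, as the unpinned spins of $A$ vary. It does not depend on the couplings with both ends in $A$.

Changing these spins one at a time gives

$$\Omega_{A,y}\le2\sum_{a\in A}\max_{h''}|K^{h''}_{ay}|,$$

where $h''$ runs over the finitely many ways of pinning the other free sites of $A$. Hence

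$$\|\Omega_A\|^2\le CM.\tag{12}$$

Clearly $|K_y|\le\Omega_{A,y}$. A derivative of $K_y$ with respect to couplings inside $A$ is a difference of joint cumulants of $\langle\sigma_y\mid\sigma_A\rangle$ and bond variables $\sigma_a\sigma_{a'}$. Derivatives of $m$ are cumulants of variables bounded by one. Put

$$\widetilde K=K\sqrt{2-m^2},\qquad\text{so that}\qquad V=\widetilde Km.$$

It follows that $\widetilde K_y$, $V_y$ and their derivatives of order at most $2\ell$ in these couplings are bounded by $C\Omega_{A,y}$, whatever the values of these couplings.

### B. A single loop

For a set of bonds $E$, write $\partial_E=\prod_{e\in E}\partial/\partial j_e$, and let $\sigma_E$ be the product of the corresponding bond variables. Fix $\gamma\in\Gamma$ with $k$ bonds, and let $\Omega=\Omega_A$, where $A$ is the set of sites of $\gamma$. We suppress the index $y$.

Let $Z$ be the partition function of the system that defines $m$. The product $\sigma_u\sigma_\gamma$ is the pinned spin at the end of $\gamma$. Therefore $\partial_\gamma(Zm)=\pm Z$, and Leibniz's rule gives the exact identity

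$$\sum_{E\subseteq\gamma}\langle\sigma_{\gamma\setminus E}\rangle\,\partial_Em=\pm1.\tag{13}$$

Thus the derivatives of $m$ along $\gamma$ cannot all be small, whatever the state of the other spins.

Where $K\ne0$, insert $m=V/\widetilde K$ in (13) and multiply by $\widetilde K$. The derivative bounds above give

$$|\widetilde K\,\partial_E(1/\widetilde K)|\le C(\Omega/|K|)^{|E|}.$$

We find

$$\pm\widetilde K=\partial_\gamma V+\sum_{E\subsetneq\gamma}a_E\,\partial_EV,\qquad |a_E|\le C(\Omega/|K|)^k.\tag{14}$$

Set $\theta=c^{1/3}$ and

$$Q_\gamma=(\partial_\gamma V)^2+\theta\sum_{E\subsetneq\gamma}(\partial_EV)^2.$$

The Cauchy–Schwarz inequality applied to (14) yields $\widetilde K^2\le(1+r)Q_\gamma$, with $r=C\theta^{-1}(\Omega/|K|)^{2k}$. Since $r/(1+r)\le r^{1/k}$ and $\widetilde K^2\le2K^2$,

$$Q_\gamma\ge\widetilde K^2-C\theta^{-1/k}\Omega^2.$$

Moreover $\widetilde K^2=2K^2-K^2m^2$, and $K^2m^2\le V^2\le Q_\gamma/\theta$. As $\theta^{-1/k}\le\eta$, we conclude that

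$$Q_\gamma\ge2K^2-C\eta\,\Omega^2.\tag{15}$$

This holds for every realization of the couplings. It is trivial where $K=0$.

### C. Summation over loops

Let $\Pi_E$ be the orthogonal projection onto functions that are odd in each $j_e$, $e\in E$. These projections commute, and $\Pi_E\Pi_{E'}=\Pi_{E\cup E'}$. With $j_E=\prod_{e\in E}j_e$, the fundamental theorem of calculus gives

$$\Pi_EV=j_E\times\Big(\text{mean of }\partial_EV\text{ over }\prod_{e\in E}\big[-|j_e|,|j_e|\big]\Big).$$

Suppose that $E$ is contained in the union of two paths of $\Gamma$, and take for $A$ the sites of those paths. Then $\Omega_A$ is independent of the couplings in $E$, so (12) gives

$$\|\Pi_EV\|^2\le Ct^{|E|}M.\tag{16}$$

Now suppose that $E$ is contained in one path. Both $\partial_EV$ and its mean over the cube differ by at most $C\Omega_A\sum_{e\in E}|j_e|$ from the value of $\partial_EV$ at $j_e=0$, $e\in E$. That value is independent of the couplings in $E$. Using the fourth moment of the couplings, we obtain

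$$\Big|\,t^{-|E|/2}\|\Pi_EV\|-\|\partial_EV\|\,\Big|\le C\sqrt{tM}.$$

Since $\|\partial_EV\|^2\le CM$, this implies

$$\|\Pi_EV\|^2\ge t^{|E|}\big(\|\partial_EV\|^2-C\sqrt t\,M\big).\tag{17}$$

The projections for different loops are not mutually orthogonal, so we combine them by a Bonferroni inequality. Numbers $s_i\in[0,1]$ satisfy $\sum_is_i\le1+\sum_{i<i'}s_is_{i'}$. Apply this in each joint eigenspace of the projections. For any weights $\rho_E\in[0,1]$, it gives

$$\|V\|^2\ge\sum_E\rho_E\|\Pi_EV\|^2-\frac12\sum_{E\ne E'}\rho_E\rho_{E'}\|\Pi_{E\cup E'}V\|^2.\tag{18}$$

We choose

$$\rho_E=\frac1{1+C_1\theta/c}\sum_{\gamma\in\Gamma,\ \gamma\supseteq E}\theta_{E\gamma}\,t^{|\gamma|-|E|},$$

where $\theta_{E\gamma}=1$ if $E=\gamma$ and $\theta_{E\gamma}=\theta$ otherwise. By (11), $\rho_E\le1$ for a suitable constant $C_1$.

By (17), (15) and (12), the first sum in (18) is at least

$$g\,\big[\,2\|K\|^2-C(\eta+\theta\sqrt t+\theta/c)M\,\big].\tag{19}$$

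By (16), the second sum is at most

$$C\theta^2M\sum_{\gamma,\gamma'}\ \sum_{\substack{E\subseteq\gamma,\ E'\subseteq\gamma'\\E\ne E'}}t^{|\gamma|+|\gamma'|-|E\cap E'|}.\tag{20}$$

Because $E\ne E'$, the set $I=E\cap E'$ is a proper subset of at least one of the two paths. By symmetry we may take it to be $\gamma'$, at the cost of a factor two. For fixed $\gamma$ there are at most $C$ choices of $I$, and (11) bounds the sum over $\gamma'$ by $C/c$. Each triple $(\gamma,\gamma',I)$ arises from at most $C$ pairs $(E,E')$. Hence (20) is at most $CgM\theta^2/c$.

Finally, $\theta\sqrt t\le Cc^{-1/6}\le C\eta$ and $\theta^2/c=c^{-1/3}\le\eta$. This proves (10).

## IV. The bound on the susceptibility

Put $\mu=e^\kappa bw$. Let $x_0,x_1,\dots$ be a non-backtracking walk with a uniformly chosen first step, and denote its expectation by $\mathbf E$. Let $h_i$ be obtained from $h$ by pinning those of $x_0,\dots,x_{i-1}$ that are still free, and put $S_i=S(h_i,x_i)$. Note that $S_i=0$ if $x_i$ has been visited before.

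Dropping the negative term in (9) and iterating $n$ times gives

$$M\le\frac cb\Big(\sum_{i<n}\mu^i+\mu^nM\Big).$$

Thus $M\le(c/b)/(1-\mu)$ for $\mu<1$. If $\mu<1-\varepsilon/\eta$, then $1+\varepsilon-\mu\le(1+\eta)(1-\mu)$, and (6) follows.

It remains to treat the case

$$\varepsilon>0,\qquad 1-\varepsilon/\eta\le\mu\le1+\varepsilon.\tag{21}$$

Here $bw=1+O(c^{\alpha-1})$, which forces $t$ to be small. Since $w$ and $w'$ both equal $t+O(t^2)$, we have

$$bt=1+O(\eta),\qquad w'/w=1+O(1/c).$$

In particular, Section III applies.

For $i\ge\ell$, let $\iota_i=1$ if the last $n$ steps before time $i$ form a polygon for some $3\le n\le\ell$, and let $\iota_i=0$ otherwise. Let $\mathcal N_i(n,k)$ be the number of paths of $n-k$ steps from $x_i$ to $x_{i-k}$ that complete the last $k$ steps into a polygon. Define

$$g_i=\sum_{n=3}^\ell\sum_{k=1}^{n-1}b^{-(n-k)}\mathcal N_i(n,k),\qquad 1-\xi_i=(1-\iota_i)(1-2g_i).\tag{22}$$

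We set $g_i=\xi_i=0$ for $i<\ell$. Since $\mathcal N_i(n,k)\le c^{n-k-1}$, we always have $g_i\le C/c$, and so $0\le\xi_i\le1$.

If the walk is self-avoiding up to time $i$, the paths counted in (22) are distinct. They end at pinned sites and avoid the bond $x_{i-1}x_i$. By (10), the corresponding bracket in (9) is at most

$$w\,\big[(1-\xi_i)S_i+C\eta g_iM\big].$$

If $x_i$ has been visited before, the bracket is zero. Iterating (9) over $n_*$ steps therefore gives

$$S(h,x_0)\le\frac cb\Big[\sum_{i<n_*}\mu^i+\mu^{n_*}M\,\mathbf E\prod_{i\le n_*}(1-\xi_i)+C\eta M\sum_{i\le n_*}\mu^i\,\mathbf Eg_i\Big].\tag{23}$$

To evaluate the averages, we may choose $x_0$ uniformly, by transitivity. Any $k$ consecutive steps are then uniform among the $Ncb^{k-1}$ non-backtracking walks of that length. There are $Ncb^{n-1}p_n$ rooted oriented polygons of length $n$. Each splits uniquely into its first $k$ steps and a completing path. Every pair $(n,k)$ thus contributes exactly $p_n$ to $\mathbf Eg_i$. For $i\ge\ell$,

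$$\mathbf E\iota_i=\sum_np_n,\qquad\mathbf Eg_i=\sum_n(n-1)p_n,\qquad(1-C/c)\,\varepsilon\le\mathbf E\xi_i\le\varepsilon.\tag{24}$$

This is the origin of the coefficient $2n-1$. One unit comes from self-avoidance, and $2(n-1)$ units come from attenuation.

We also need the pair correlations of the $\xi_i$. Given the walk up to time $k-1$, the mean of $\xi_k$ is at most $C/c$. Hence

$$\mathbf E\xi_i\xi_k\le C\varepsilon/c\qquad(i<k).$$

Given the walk up to time $k-\ell$, its continuation has density at most $c/b$ with respect to a fresh non-backtracking walk. Hence

$$\mathbf E\xi_i\xi_k\le2\varepsilon^2\qquad(k-i\ge\ell).$$

Choose $n_*=\lceil c^{-1/2}/\varepsilon\rceil$, so that $c^{-1/2}\le n_*\varepsilon\le2c^{-1/2}$. The preceding estimates give

$$\mathbf E\prod_{i\le n_*}(1-\xi_i)\le1-\sum_i\mathbf E\xi_i+\sum_{i<k}\mathbf E\xi_i\xi_k\le1-n_*\varepsilon+C/c.\tag{25}$$

By (21), $n_*|\mu-1|\le2c^{\alpha-1/2}$. Thus $\mu^i=1+O(\eta)$ for $i\le n_*$, and

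$$\mu^{n_*}=1+n_*(\mu-1)+O(c^{2\alpha-1}).$$

Since $\alpha\le1/9$, we have $c^{2\alpha-1}\le\eta\,n_*\varepsilon$. Taking the supremum over $h$ and $x_0$ in (23), we arrive at

$$M\le(1+C\eta)\,n_*+M\big[1+n_*(\mu-1-\varepsilon+C\eta\varepsilon)\big].$$

As $M$ is finite, this rearranges to (6). The theorem is proved.

## V. Results and discussion

Let $\delta=1+(1-C\eta)\varepsilon-bw$, with the constant of the theorem, and suppose that $\delta>0$. Take $\kappa=0$ in (6), and then $\kappa=\min(\delta/8,1/c)$. For large $c$, this gives

$$\chi_{SG}\le\frac{1+C\eta}{\delta},\qquad \mathbb E\langle\sigma_x;\sigma_y\rangle^2\le\frac4\delta\,e^{-\kappa|x-y|}.\tag{26}$$

Both bounds are uniform in the volume and in the fields. In zero field, the mean square overlap of two replicas is $\chi_{SG}/N$ and vanishes as $N\to\infty$.

Fixed boundary spins are a special case of pinning. Flipping a boundary spin $\sigma_y$ changes $\langle\sigma_x\rangle$ by $2|K_{yx}|$, evaluated with $y$ unpinned. Summing over the boundary of a large box shows that the influence of boundary conditions chosen independently of the couplings is exponentially small in mean square.

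We define $T_f$ as the lowest temperature above which $\chi_{SG}$ is bounded uniformly in the volume and in the fields. An upper bound on $T_f$ therefore applies both to the zero-field transition and to any de Almeida–Thouless line [12].

**The hypercubic lattice.** On a torus of side at least five, $c=2d$, $p_3=0$ and $p_4=(c-2)/b^3$. Taking $\ell=4$, we find that (26) holds for large $d$ whenever

$$\frac1w\ge b-\frac7b+Cb^{-13/12}.\tag{27}$$

This is Eq. (1), with the exact plaquette coefficient, for every symmetric coupling law with a finite fourth moment.

For Gaussian couplings, $1/w=1/t+2-5t/3+O(t^2)$, and therefore

$$\boxed{\ \frac{T_f^2}{J^2}\le2d-3-\frac{8}{3d}+O(d^{-13/12}).\ }\tag{28}$$

The Bethe value is $2d-3+5/(6d)+O(d^{-2})$. Self-avoidance alone would replace the $7$ in (27) by $1$. The true freezing temperature thus lies strictly below both of these estimates in all sufficiently high dimensions.

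For $\pm J$ couplings, $1/w=1/t+2/3+t/15+O(t^2)$, which gives

$$\frac{T_f^2}{J^2}\le2d-\frac53-\frac{53}{15d}+O(d^{-13/12}).$$

Table 1 compares the three explicit terms of (28) with the values in Ref. [2]. They lie below the SCOZA predictions and closer to the series and simulation estimates. We have not computed $c_0$ or the constant in the remainder, so the entries are not proved bounds at these particular dimensions.

| $d$ | Eq. (28) without remainder | SCOZA [2] | Best estimate quoted in [2] |
|---|---|---|---|
| 9 | 3.83 | 3.91 | 3.82 |
| 7 | 3.26 | 3.35 | 3.22 |
| 5 | 2.54 | 2.66 | 2.41 |
| 3 | 1.45 | 1.58 | $0.95\pm0.04$ |

*Table 1. Values of $T_f/J$ for Gaussian couplings.*

**Interactions of large range.** The theorem also applies in fixed dimension. Couple all pairs with $0<\|x-y\|_\infty\le R$ on a large torus, so that $c=(2R+1)^d-1$. Closed walks with an additional self-intersection have probability $O(c^{-2})$. Convergence of Riemann sums then gives, as $R\to\infty$,

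$$c\,p_n\to v_n^d,\qquad v_n=\frac1\pi\int_{-\infty}^{\infty}\Big(\frac{\sin k}{k}\Big)^n dk.$$

Let $R\to\infty$ first and $\ell\to\infty$ afterwards. For Gaussian couplings we obtain

$$\liminf_{R\to\infty}\Big(c-\frac{T_f^2}{J^2}\Big)\ge3+\sum_{n\ge3}(2n-1)\,v_n^d.\tag{29}$$

The term $3$ is the Bethe correction. Here the loops contribute at the same order, so they change the leading correction to mean-field theory.

Since $v_n\sim(6/\pi n)^{1/2}$, the series diverges for $d\le4$. In these dimensions the relative depression of $T_f$ is larger than any constant multiple of $1/c$. Self-avoidance alone gives the series $\sum_n v_n^d$, which converges in three and four dimensions.

In summary, the paramagnetic phase provably extends to the temperature predicted by the first loop correction. The Appendix indicates that the coefficients $2n-1$ cannot be improved, but that calculation is formal. A matching lower bound on $\chi_{SG}$, and exponential decay up to the higher orders of (1), are not established here.

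## Appendix: Polygon terms of the star-graph expansion

This calculation follows Refs. [3,13] and is not used in the proof.

For a finite graph $H$ in zero field, let $G_{xy}=\mathbb E\langle\sigma_x\sigma_y\rangle^2$ and

$$\psi(H)=\sum_{x,y}\big[(G^{-1})_{xy}-\delta_{xy}\big].$$

Correlations factorize at a cut vertex, so $\psi$ is additive there. Its cluster expansion therefore contains only single bonds and two-connected graphs. On a transitive graph, $\psi=N(\chi_{SG}^{-1}-1)$. A single bond has weight $-2w/(1+w)$.

On a polygon of length $n$, let $X$ and $Y$ be the products of $\tanh j_e$ along the two arcs from site $0$ to site $k$. Then $\langle\sigma_0\sigma_k\rangle=(X+Y)/(1+XY)$, and

$$G_{0k}=w^k+w^{n-k}-4w^n+O(t^{n+1}).$$

Summing over $k$ gives

$$\sum_kG_{0k}=\frac{1+w}{1-w}-(4n-2)w^n+O(t^{n+1}).$$

After its $n$ bonds are subtracted, the polygon has weight $n(4n-2)w^n$ to leading order. There are $cb^{n-1}p_n/(2n)$ such polygons per site. Hence

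$$\chi_{SG}^{-1}=\frac{1-bw}{1+w}+\sum_n(2n-1)\,p_n\,cb^{n-1}w^n+\cdots.$$

Near $bw=1$, the displayed terms with $n\le\ell$ reduce to $1-bw+\varepsilon$. This is the denominator of (6) at $\kappa=0$, without its error term.

On the hypercubic lattice, a two-connected graph with $k$ bonds has $O(d^{k/2})$ copies per site and weight $O(t^k)$. Only the bond and the square contribute through order $d^{-2}$, and the zero of the series is given by Eq. (1).
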